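\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the signs of the Hecke eigenvalues $\lambda(N-p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F30, 11N36, 11P32.}
\keywords{Hecke eigenvalues, Ramanujan's $\tau$-function, Goldbach-type problems, mollified moments.}

\begin{abstract}
Let $\lambda(n)$ be the Hecke eigenvalues of a holomorphic newform with trivial character and without complex multiplication. We show that for every large integer $N$, subject to a necessary condition at the prime $2$, the number $\lambda(N-p)$ is positive for a positive proportion of the primes $p<N$ and negative for a positive proportion of them. It follows from the proof that every large even integer is the sum of a prime and an almost prime at which $\lambda$ has a prescribed sign. We also determine the order of magnitude of all positive moments of $|\lambda(N-p)|$, with each sign taken separately.
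\end{abstract}

\allowdisplaybreaks

\maketitle

\section{Introduction}

Let
\[
f(\omega)=\sum_{n\geq1}\lambda(n)n^{(\kappa-1)/2}e(n\omega)
\]
be a fixed newform of even weight $\kappa\geq2$, level $q$ and trivial character, without complex multiplication. The basic example is $\lambda(n)=\tau(n)n^{-11/2}$, where $\tau$ is Ramanujan's function. Our subject is the sign of the real number
\[
\lambda(N-p),
\]
where $N$ is a given large integer and $p$ runs over the primes less than $N$. If $4\mid q$, then $\lambda$ vanishes on the even integers, so we assume throughout that
\begin{equation}\label{local}
N\text{ is even}\qquad\text{or}\qquad 4\nmid q.
\end{equation}

The signs of $\lambda(n)$ over all integers $n$ were studied by Matom\"aki and Radziwi\l\l\ \cite{MR}, and those over values of norm forms by Mangerel \cite{M}. For squarefree $n$ with $\lambda(n)\neq0$, the sign of $\lambda(n)$ records the parity of the number of primes $\ell\mid n$ with $\lambda(\ell)<0$. Prescribing the sign of $\lambda(N-p)$ is therefore a parity question about the sequence which underlies Goldbach's problem. For the sequence $p+a$ with $a$ fixed there has been great progress on such questions very recently, including cancellation in $\sum_{p\leq x}\mu(p+a)$ (see \cite{O}, \cite{LWW} and \cite{T}). In our problem the shift is as large as the primes, and we do not use these works.

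Pitt \cite{Pi} obtained a power saving in the sum of $\lambda(p-1)$. Assing, Blomer and Li \cite[Theorem 1.3]{ABL} made his result uniform in the shift, and showed in particular that
\begin{equation}\label{mean}
\sum_{p<N}\lambda(N-p)\log p\ll_f N^{1-c}
\end{equation}
for some $c>0$. By itself this says little about a typical prime $p$, because the sum of $|\lambda(N-p)|$ is dominated by a sparse set of primes. Even with the exact orders of the first two absolute moments, \eqref{mean} and the Cauchy--Schwarz inequality produce each sign only for a proportion $(\log N)^{16/(3\pi)-2+o(1)}$ of the primes. Our first theorem removes this loss.

\begin{theorem}\label{thm1}
For all sufficiently large $N$ satisfying \eqref{local} we have
\[
\#\{p<N:\lambda(N-p)>0\}\gg_f\frac{N}{\log N}
\]
and
\[
\#\{p<N:\lambda(N-p)<0\}\gg_f\frac{N}{\log N}.
\]
\end{theorem}

Both signs persist when $N-p$ is required to have a bounded number of prime factors.

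\begin{theorem}\label{thm2}
There is an absolute constant $K$ with the following property. For each choice of sign and every even $N$ which is sufficiently large in terms of $f$, there are
\[
\gg\frac{N}{\varphi(N)}\,\frac{N}{(\log N)^2}
\]
representations $N=p+n$ in which $n$ has at most $K$ prime factors and $\pm\lambda(n)>0$.
\end{theorem}

Theorem \ref{thm1} is deduced from the case $s=0$ of the next result. We use the convention that $0^0=0$, and the letter $\ell$ always denotes a prime.

\begin{theorem}\label{thm3}
Let $s\geq0$. For each choice of sign and all sufficiently large $N$ satisfying \eqref{local} we have
\[
\sum_{\substack{p<N\\ \pm\lambda(N-p)>0}}|\lambda(N-p)|^s\asymp_{f,s}\frac{N}{\log N}\exp\bigg(\sum_{\substack{\ell\leq N\\ \ell\nmid N}}\frac{|\lambda(\ell)|^s-1}{\ell}\bigg).
\]
\end{theorem}

\begin{remark}
The theorems are unconditional and have no exceptional set of large $N$. To our knowledge they are new already for Ramanujan's function. One expects that the two signs in Theorem \ref{thm1} are asymptotically equally frequent. We do not prove this, and we have not computed the constants.
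\end{remark}

The proofs compare three moments of $\lambda(N-p)$ after the influence of the small primes has been removed. Write $P^-(n)$ and $P^+(n)$ for the least and the greatest prime factor of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$. Let $\mathcal{K}=(N/2,3N/5]$ and $z=N^\eta$, where $\eta>0$ is a small constant. For $m\leq z$ we set
\[
\mathcal{P}_m=\big\{r:\ N-mr\text{ is a prime in }\mathcal{K},\ P^-(r)>z\big\}
\]
and
\[
\mathcal{P}_m^{\pm}=\big\{r\in\mathcal{P}_m:\pm\lambda(r)\geq\eta\big\}.
\]
If $N-p=mr$ with $r\in\mathcal{P}_m$, then $\lambda(N-p)=\lambda(m)\lambda(r)$, and $\lambda(r)$ plays the role of a mollified value. Put
\[
\mathcal{R}_m=\sum_{r\in\mathcal{P}_m}|\lambda(r)|,\qquad \mathcal{S}_m=\sum_{r\in\mathcal{P}_m}\lambda(r)\qquad\text{and}\qquad\mathcal{T}_m=\sum_{r\in\mathcal{P}_m}\lambda(r)^2.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\frac{\mathcal{R}_m\pm\mathcal{S}_m}{2}=\sum_{\substack{r\in\mathcal{P}_m\\ \pm\lambda(r)>0}}|\lambda(r)|\leq\eta|\mathcal{P}_m|+|\mathcal{P}_m^\pm|^{1/2}\mathcal{T}_m^{1/2}.
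\end{equation}
The comparison of a signed and an unsigned sum over sifted integers is due to Fouvry and Michel \cite{FM} in the setting of Kloosterman sums. Sieve weights were used to mollify Hecke eigenvalues in \cite{MR}.

The bound for $\mathcal{S}_m$ comes from a shifted convolution estimate in \cite{ABL}, which extends one of Pitt. The resulting Type I and Type II ranges are those of the sieve of Duke, Friedlander and Iwaniec \cite{DFI}, and they miss a thin set of products of two or three primes. We can shrink this set only by decreasing $\eta$, and that makes $\mathcal{R}_m$ smaller relative to $|\mathcal{P}_m|$. The two effects have to be compared, and we shall show for almost all relevant $m$ that
\[
\mathcal{R}_m\gg\eta^{0.51}|\mathcal{P}_m|,\qquad \mathcal{S}_m\ll\eta^{0.52}|\mathcal{P}_m|\qquad\text{and}\qquad\mathcal{T}_m\ll|\mathcal{P}_m|,
\]
with absolute implied constants.

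Section \ref{seclemmas} collects the tools that we need. We treat $\mathcal{R}_m$ and $\mathcal{T}_m$ in Section \ref{secRT}. The Type I and Type II sums are bounded in Section \ref{secbilinear} and applied to $\mathcal{S}_m$ in Section \ref{secS}. The three theorems are proved in Section \ref{secdeduction}.

\section{Preliminary lemmas}\label{seclemmas}

We write $d(n)$ for the divisor function and recall Deligne's bound $|\lambda(n)|\leq d(n)$. The first lemma is a special case of a theorem of Pollack \cite[Theorem 1.1]{Po}.

\begin{lemma}\label{pollack}
Let $F$ be a multiplicative function with $0\leq F(n)\leq d(n)^B$. For each prime $\ell\leq x$ remove $\nu(\ell)\in\{0,1\}$ non-zero residue classes modulo $\ell$, and let $\mathcal{A}$ be the set of the remaining positive integers $n\leq x$. Then for $x$ large in terms of $B$ we have
\[
\sum_{n\in\mathcal{A}}F(n)\ll_B\frac{x}{\log x}\exp\bigg(\sum_{\ell\leq x}\frac{F(\ell)-\nu(\ell)}{\ell}\bigg).
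\]
\end{lemma}

Let $d\mu_{\mathrm{ST}}=\frac1\pi(1-u^2/4)^{1/2}du$ be the Sato--Tate measure on $[-2,2]$.

\begin{lemma}\label{ST}
Fix $0<a<b$, a Riemann integrable function $G$ on $[-2,2]$ and a continuous function $w$ on $[a,b]$. Then, as $N\rightarrow\infty$,
\[
\sum_{N^a<\ell\leq N^b}\frac{G(\lambda(\ell))}{\ell}\,w\Big(\frac{\log\ell}{\log N}\Big)\longrightarrow\int G\,d\mu_{\mathrm{ST}}\int_a^bw(v)\frac{dv}{v}.
\]
Moreover,
\begin{equation}\label{STmoments}
\int u^2d\mu_{\mathrm{ST}}=1,\qquad\int|u|^3d\mu_{\mathrm{ST}}\leq\sqrt2,\qquad\int|u|^{-t}d\mu_{\mathrm{ST}}=1+\frac t2+O(t^2)
\end{equation}
for $0\leq t\leq1/2$.
\end{lemma}
\begin{proof}
The first statement follows by partial summation from the Sato--Tate law for $f$, proved in \cite{BGHT}. The second and fourth moments of $\mu_{\mathrm{ST}}$ are $1$ and $2$, and this bounds the third absolute moment. With $u=2\cos\theta$ the measure is $\frac1\pi(1-\cos2\theta)d\theta$ on $[0,\pi]$, and $\log|u|=\sum_{j\geq1}(-1)^{j+1}j^{-1}\cos2j\theta$. Hence $\int\log|u|\,d\mu_{\mathrm{ST}}=-1/2$, and Taylor's theorem gives the last formula.
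\end{proof}

\begin{lemma}\label{algebraic}
There is a constant $C=C(f)\geq1$ such that $|\lambda(m)|\geq m^{-C}$ whenever $\lambda(m)\neq0$.
\end{lemma}
\begin{proof}
The number $\lambda(m)m^{(\kappa-1)/2}$ is an algebraic integer in a number field depending only on $f$. Its conjugates are coefficients of newforms of weight $\kappa$, so they have modulus at most $m^{(\kappa+1)/2}$. If it is non-zero, its norm has modulus at least $1$.
\end{proof}

Next we give a pointwise form of the Brun--Hooley sieve (see \cite{FH}).

\begin{lemma}\label{brun}
Let $z\geq2$, $z_j=z^{2^{-j}}$, and let $h$ be a positive integer. There are coefficients $|\xi_e|\leq1$, supported on $e\leq z^{4h}$, such that $W(r)=\sum_{e\mid r}\xi_e$ satisfies
\[
\big|W(r)-\mathbf{1}_{P^-(r)>z}\big|\leq d(r)^2\sum_{j\geq1}2^{-hj}\,\mathbf{1}_{P^-(r)>z_j}.
\]
\end{lemma}
\begin{proof}
Let $\xi_e=\mu(e)$ if $P^+(e)\leq z$ and $e$ has at most $hj$ prime factors in $(z_j,z_{j-1}]$ for every $j\geq1$, and let $\xi_e=0$ otherwise. The support is as stated, since $\sum_{j\geq1}j2^{1-j}=4$. If $r$ has $t_j$ distinct prime factors in $(z_j,z_{j-1}]$, then
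\[
W(r)=\prod_{j\geq1}\ \sum_{0\leq i\leq hj}(-1)^i\binom{t_j}{i}.
\]
This is $1$ if $P^-(r)>z$. Otherwise $P^-(r)\in(z_j,z_{j-1}]$ for some $j$, and the $j$-th factor vanishes unless $t_j>hj$. In that case $d(r)\geq2^{hj}$, and so $|W(r)|\leq d(r)\leq2^{-hj}d(r)^2$.
\end{proof}

\begin{lemma}\label{harmonic}
Let $F$ be a multiplicative function supported on squarefree integers, with $0\leq F(\ell)\leq B$ for some $B\geq1$. Then for large $x$ we have
\[
\sum_{n\leq x}\frac{F(n)}{n}\gg_B\exp\bigg(\sum_{\ell\leq x}\frac{F(\ell)}{\ell}\bigg).
\]
\end{lemma}
\begin{proof}
Let $w=x^{1/(4B)}$ and give each $n$ with $P^+(n)\leq w$ the weight $F(n)/n$. The weighted mean of $\log n$ is at most $B\sum_{\ell\leq w}(\log\ell)/\ell\leq\frac12\log x$. The integers $n\leq x$ therefore carry at least half of the total weight $\prod_{\ell\leq w}(1+F(\ell)/\ell)$, and the lemma follows from Mertens' estimate.
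\end{proof}

\section{Estimate $\mathcal{R}_m$ and $\mathcal{T}_m$}\label{secRT}

From now on $\eta$ is a sufficiently small absolute constant, and
\[
L=\log\frac1\eta,\qquad\delta=\eta L^3,\qquad z=N^\eta,\qquad y=N^{1/3-2\delta}.
\]
We take $N$ large in terms of $f$ and $\eta$. In Sections \ref{secRT}--\ref{secS} the implied constants do not depend on $f$, $\eta$ or $m$. The symbol $o(1)$ refers to $N\rightarrow\infty$ with $f$ and $\eta$ fixed. We shall often use that
\[
\sum_{\ell\mid N,\ \ell>z}\frac1\ell\leq\frac{1}{\eta z}=o(1).
\]

For $m\leq z$ with $(m,N)=1$ we define
\[
V_m=\prod_{\substack{\ell\leq z\\ \ell\nmid mN}}\Big(1-\frac1\ell\Big),\qquad X_m=\frac{NV_m}{m\log N}\gg\frac{N}{m(\log N)^2}
\]
and
\[
E(m)=\sum_{\substack{e\leq N^{1/4}\\(e,N)=1}}\bigg|\#\{p\in\mathcal{K}:p\equiv N\ (\mathrm{mod}\ me)\}-\frac{Y}{\varphi(me)}\bigg|,
\]
where $Y=\int_{\mathcal{K}}dt/\log t$. We call $m$ \emph{irregular} if $E(m)>N/(m(\log N)^3)$. The Bombieri--Vinogradov theorem, with the divisor function as a weight on the moduli, gives $\sum_mE(m)\ll_AN(\log N)^{-A}$ for every $A>0$. Thus
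\begin{equation}\label{irregular}
\sum_{m\ \mathrm{irregular}}\frac1m\ll_A(\log N)^{-A}.
\end{equation}
We call $m$ \emph{admissible} if it is not irregular and
\begin{equation}\label{admissible}
m\leq z^{1/C},\qquad(m,N)=1,\qquad2\mid mN,\qquad\lambda(m)\neq0,
\end{equation}
with $C$ as in Lemma \ref{algebraic}. Until the end of Section \ref{secS} we let $m$ be admissible.

\subsection{Upper bounds}

It is convenient to work with the larger sets
\[
\mathcal{B}_m=\big\{r:\ N-mr\in\mathcal{K},\ P^-(N-mr)>y,\ (r,mN)=1\big\}
\]
and
\[
\mathcal{B}_m^*=\big\{r\in\mathcal{B}_m:P^-(r)>z\big\}.
\]
No prime in $\mathcal{K}$ divides $N$, so $\mathcal{P}_m\subset\mathcal{B}_m^*$. The elements of $\mathcal{B}_m$ are at most $N/m$, and they avoid the non-zero class $N\overline{m}$ modulo every prime $\ell\leq y$ with $\ell\nmid mN$. As $y>N^{1/4}$, Lemma \ref{pollack} shows that
\begin{equation}\label{upper1}
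\sum_{r\in\mathcal{B}_m}F(r)\ll\frac{N}{m\log N}\exp\bigg(\sum_{\substack{\ell\leq N\\ \ell\nmid mN}}\frac{F(\ell)-1}{\ell}\bigg)
\end{equation}
for every multiplicative $F$ with $0\leq F(n)\leq d(n)^3$. In particular,
\begin{equation}\label{upper2}
\sum_{r\in\mathcal{B}^*_m}F(r)\ll X_m\exp\bigg(\sum_{z<\ell\leq N}\frac{F(\ell)-1}{\ell}\bigg).
\end{equation}
We take $F=1$, $\lambda^2$ and $|\lambda|^3$ in turn. By Lemma \ref{ST} we get
\begin{equation}\label{boundT}
|\mathcal{P}_m|\ll X_m,\qquad\mathcal{T}_m\ll X_m
\end{equation}
and
\begin{equation}\label{third}
\sum_{r\in\mathcal{B}_m^*}|\lambda(r)|^3\ll\eta^{1-\sqrt2}X_m.
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{propR}
For every admissible $m$ we have $\mathcal{R}_m\gg\eta^{0.51}X_m$.
\end{proposition}
\begin{proof}
We sift the integers $(N-p)/m$, where $p\in\mathcal{K}$ and $p\equiv N\pmod m$, by the primes $\ell\leq z$. The local density is $1/\ell$ if $\ell\mid m$, it is $0$ if $\ell\mid N$, and it is $1/(\ell-1)$ otherwise. The last case does not occur for $\ell=2$. The fundamental lemma of the sieve \cite[Chapter 6]{FI}, with level $N^{1/4}$, then gives
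\begin{equation}\label{count}
|\mathcal{P}_m|\geq\frac{Y}{2m}\prod_{\substack{\ell\leq z\\ \ell\nmid mN}}\Big(1-\frac{1}{\ell-1}\Big)-E(m)\gg X_m.
\end{equation}

Say that a prime $\ell$ is \emph{bad} if $|\lambda(\ell)|<L^{-2}$. We remove four kinds of elements from $\mathcal{P}_m$.

(i) The number of $r\in\mathcal{P}_m$ which are not squarefree is at most $\sum_{\ell>z}N/(m\ell^2)=o(X_m)$.

(ii) If $r\in\mathcal{P}_m$ is prime, then $P^-(r)>N^{1/2}$. Taking $F$ in \eqref{upper2} to be the indicator function of this condition, we see that there are $O(\eta X_m)$ such $r$.

(iii) Suppose that $r=\ell r'\in\mathcal{P}_m$, where $\ell$ is bad and $r'>1$. Put $R=N/(m\ell)$, so that $z<r'\leq R$ and $z<\ell\leq N/z$. We have $P^-(r')>z$, and $N-m\ell r'$ is a prime larger than $R$. Hence $r'$ avoids a non-zero class modulo each prime up to $R$ which does not divide $\ell mN$. By Lemma \ref{pollack}, the number of $r'$ for a given $\ell$ is
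\[
\ll\frac{R}{\log z}\cdot V_m\frac{\log z}{\log R}=\frac{X_m\log N}{\ell\log R}.
\]
Since $R>z\geq m$, we have $R^2>N/\ell$. The interval $(-L^{-2},L^{-2})$ has Sato--Tate measure $O(L^{-2})$, so by Lemma \ref{ST} the total number of these $r$ is
\[
\ll X_m\sum_{\substack{z<\ell\leq N/z\\ \ell\ \mathrm{bad}}}\frac{\log N}{\ell\log(N/\ell)}\ll\frac{X_m}{L^2}\int_\eta^{1-\eta}\frac{dv}{v(1-v)}\ll\frac{X_m}{L}.
\]

(iv) The remaining $r$ are squarefree and have no bad prime factor. Among them we count those with $|\lambda(r)|<\eta^{0.51}$. Let $t=1/\log L$, and let $F$ be the multiplicative function which equals $|\lambda(\ell)|^{-t}$ at the primes which are not bad, and vanishes at all other prime powers. Then $F(\ell)\leq L^{2t}=\exp(2)<8$, so \eqref{upper2} applies. Using Lemma \ref{ST} and \eqref{STmoments}, we bound the count by
\[
\eta^{0.51t}\sum_{r\in\mathcal{B}_m^*}F(r)\ll X_m\exp\Big(-0.51tL+\frac{tL}{2}+O(t^2L)\Big)\ll X_m\exp\Big(-\frac{L}{200\log L}\Big).
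\]

Altogether we have removed $O(X_m/L)$ elements. By \eqref{count} this is at most half of $\mathcal{P}_m$ if $\eta$ is small enough. All the other elements satisfy $|\lambda(r)|\geq\eta^{0.51}$.
\end{proof}

\section{Type I and Type II sums}\label{secbilinear}

The automorphic input is the following estimate. It is \cite[Theorem 2.6]{ABL} with $m_1=-u_1$, $m_2=-u_2$ and shift $N$, where we have simplified the dependence on the greatest common divisors.

\begin{theorem}[Assing, Blomer and Li]\label{thmABL}
Let $U,V\geq1$ with $UV\asymp N$, and let $u_1,u_2\in[U,2U]$ be distinct squarefree integers coprime to $N$. Let $g$ be a smooth function supported in $[V,2V]$ with $g^{(j)}\ll_jV^{-j}$, and suppose that $N-u_1v$ and $N-u_2v$ lie in $[N/3,2N/3]$ whenever $g(v)\neq0$. Then for any $\varepsilon>0$ we have
\[
\sum_v\lambda(N-u_1v)\lambda(N-u_2v)g(v)\ll_{f,\varepsilon}N^\varepsilon H\big(N^{1/2}U^{1/2}+N^{3/4}U^{-1/4}\big),
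\]
where $H=H(u_1,u_2)$ is the largest divisor of $u_1-u_2$ composed of primes dividing $(u_1,u_2)$.
\end{theorem}

Given a positive integer $D$, we put
\[
b_D(k)=\begin{cases}\lambda(N-k)&\text{if }k\in\mathcal{K},\ (k,N)=1\text{ and }k\equiv N\ (\mathrm{mod}\ D),\\0&\text{otherwise.}\end{cases}
\]

\subsection{Linear and bilinear estimates}

We have $\sum_{n\leq x}\lambda(n)e(n\theta)\ll_fx^{1/2}\log2x$ uniformly in $\theta$, by \cite[Theorem 5.3]{I} and partial summation. The same bound therefore holds for the sum of $\lambda(n)$ over any arithmetic progression. Detecting the condition $(k,N)=1$ by M\"obius inversion, we obtain
\begin{equation}\label{typeI}
\sum_{k\equiv0\,(\mathrm{mod}\ a)}b_D(k)\ll N^{1/2+o(1)}
\end{equation}
uniformly in $a$ and $D$.

\begin{proposition}\label{typeII}
Let $|\alpha_u|,|\beta_v|\leq N^{o(1)}$, and suppose that $\alpha_u$ is supported on squarefree integers $u\in(N^\delta,N^{1/3-\delta}]$. Then
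\[
\sum_{u,v}\alpha_u\beta_vb_D(uv)\ll DN^{1-3\delta/8+o(1)}.
\]
\end{proposition}
\begin{proof}
We absorb the conditions $(u,N)=(v,N)=1$ in the coefficients. At the cost of a factor $D$ we fix the class of $u$ modulo $D$. The congruence $uv\equiv N\pmod D$ then involves only $v$, and we absorb it in $\beta_v$.

We next split the sum into $O((\log N)^2)$ boxes $U<u\leq1.01U$, $V<v\leq1.01V$ with $N^\delta\leq U\leq N^{1/3-\delta}$, and keep those which contain a pair with $uv\in\mathcal{K}$. For such a box choose a smooth function $g\geq0$ which equals $1$ on $[V,1.01V]$, is supported in $[0.99V,1.02V]$, and satisfies $g^{(j)}\ll_jV^{-j}$. If $U<u\leq1.01U$ and $g(v)\neq0$, then $0.48N<uv<0.62N$, so that $N-uv\in[N/3,2N/3]$. In each box we remove the condition $uv\in\mathcal{K}$ by Perron's formula, losing a factor $O(\log N)$. It remains to bound sums of the form
\[
\Sigma=\sum_{U<u\leq1.01U}\ \sum_{V<v\leq1.01V}\alpha_u\beta_v\lambda(N-uv).
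\]

By the Cauchy--Schwarz inequality,
\[
|\Sigma|^2\leq N^{o(1)}V\sum_{u_1,u_2}\bigg|\sum_v\lambda(N-u_1v)\lambda(N-u_2v)g(v)\bigg|,
\]
where $u_1,u_2\in(U,1.01U]$ are squarefree and coprime to $N$. The terms with $u_1=u_2$ contribute at most $N^{o(1)}UV^2$. To the others we apply Theorem \ref{thmABL}, with $0.99V$ in place of $V$. For a given $u_1$ there are $N^{o(1)}$ integers $H\leq U$ composed of primes dividing $u_1$, and each of them divides $u_1-u_2$ for $O(U/H)$ values of $u_2$. Hence
\[
\sum_{u_1\neq u_2}H(u_1,u_2)\leq U^2N^{o(1)}.
\]
As $UV\asymp N$, we conclude that
\[
|\Sigma|^2\leq N^{2+o(1)}\bigg(\frac1U+\Big(\frac{U^3}{N}\Big)^{1/2}+\Big(\frac{U^3}{N}\Big)^{1/4}\bigg)\leq N^{2-3\delta/4+o(1)}.\qedhere
\]
\end{proof}

\subsection{An approximation to the primes}

Let
\[
\Theta(k)=\mathbf{1}_{P^-(k)>y}\Big(1-\#\big\{\ell\mid k:\ell\leq N^{1/2-2\delta}\big\}\Big).
\]
We decompose this function as in Harman's sieve \cite[Chapter 3]{H}.

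\begin{proposition}\label{propTheta}
Uniformly in $D$ we have
\[
\sum_k\Theta(k)b_D(k)\ll DN^{1-3\delta/8+o(1)}.
\]
\end{proposition}
\begin{proof}
Let $\gamma_1=1$, let $\gamma_c=-1$ if $c$ is a prime in $(y,N^{1/2-2\delta}]$, and let $\gamma_c=0$ otherwise. Then
\[
\Theta(k)=\sum_{c\mid k}\gamma_c\mathbf{1}_{P^-(k/c)>y}=\sum_{\substack{cej=k\\P^+(e)\leq y}}\gamma_c\mu(e).
\]
There are at most $N^{1/2-\delta}$ pairs $(c,e)$ with $\gamma_c\neq0$ and $e\leq N^\delta$. By \eqref{typeI} they contribute $O(N^{1-\delta+o(1)})$.

Now let $e>N^\delta$ be squarefree with $P^+(e)\leq y$. We multiply its prime factors together in decreasing order, and stop as soon as the product exceeds $N^\delta$. This gives a unique factorisation $e=ue'$ with
\[
\frac{u}{P^-(u)}\leq N^\delta<u,\qquad P^+(u)\leq y\qquad\text{and}\qquad P^+(e')<P^-(u).
\]
Conversely, all squarefree $u$ and $e'$ satisfying these conditions arise in this way. We have $\mu(e)=\mu(u)\mu(e')$ and $u\leq N^\delta y=N^{1/3-\delta}$. Only the last condition links $u$ with $e'$. We remove it by the identity
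\[
\mathbf{1}_{a<b}=\int_0^1\exp\big(2\pi i(b-a)\theta\big)\sum_{1\leq n\leq N}\exp(-2\pi in\theta)\,d\theta,
\]
valid for integers $1\leq a,b\leq N$, in which the sum over $n$ has $L^1$-norm $O(\log N)$. Writing $v=ce'j$ we arrive at sums of the shape in Proposition \ref{typeII}, with $|\alpha_u|\leq1$ and $|\beta_v|\leq d(v)^2$.
\end{proof}

\section{Estimate $\mathcal{S}_m$}\label{secS}

\begin{proposition}\label{propS}
For every admissible $m$ we have $\mathcal{S}_m\ll\eta^{0.52}X_m$.
\end{proposition}
\begin{proof}
We first replace the primes by $\Theta$. An integer $k\in\mathcal{K}$ with $P^-(k)>y$ has at most three prime factors, so $|\Theta(k)|\leq2$. If $k$ is prime, then $\Theta(k)=1$. If $k$ is a product of two primes, then the larger exceeds $N^{1/2-2\delta}$, and $\Theta(k)=0$ unless the smaller does too. If $k$ is a product of three primes, then the smallest is at most $N^{1/3}$. Thus $\Theta$ agrees on $\mathcal{K}$ with the indicator function of the primes, except at integers $k$ with $P^-(k)$ in
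\[
\mathcal{J}=\big(y,N^{1/3}\big]\cup\big(N^{1/2-2\delta},N^{1/2}\big].
\]
Letting $\mathcal{E}_m=\{r\in\mathcal{B}_m^*:P^-(N-mr)\in\mathcal{J}\}$, we get
\begin{equation}\label{step1}
\mathcal{S}_m=\sum_{r\in\mathcal{B}_m^*}\lambda(r)\Theta(N-mr)+O\bigg(\sum_{r\in\mathcal{E}_m}|\lambda(r)|\bigg).
\end{equation}

Fix a prime $\ell_1\in\mathcal{J}$. The integers $r\leq N/m$ with $\ell_1\mid N-mr$ form a progression of difference $\ell_1$ with $N/(m\ell_1)+O(1)$ terms, and $N/(m\ell_1)>y$. Those in $\mathcal{B}_m^*$ avoid the zero class modulo every $\ell\leq z$, and a non-zero class modulo every $\ell\leq y$ with $\ell\nmid mN$. By the upper bound sieve their number is
\[
\ll\frac{N}{m\ell_1}\cdot\frac{1}{\log z}\cdot V_m\frac{\log z}{\log y}\ll\frac{X_m}{\ell_1}.
\]
Summing over $\ell_1$ gives $|\mathcal{E}_m|\ll\delta X_m$. H\"older's inequality and \eqref{third} now yield
\begin{equation}\label{exceptional}
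\sum_{r\in\mathcal{E}_m}|\lambda(r)|\ll\delta^{2/3}\eta^{(1-\sqrt2)/3}X_m=L^2\eta^{1-\sqrt2/3}X_m\ll\eta^{0.52}X_m,
\end{equation}
because $1-\sqrt2/3=0.528\ldots$.

Next we replace the condition $P^-(r)>z$ by the weight $W(r)$ of Lemma \ref{brun}, with $h=\lceil L^2\rceil$. By \eqref{upper1} and Mertens' estimate we have
\[
\sum_{\substack{r\in\mathcal{B}_m\\P^-(r)>z_j}}d(r)^3\ll X_m\exp\bigg(8\sum_{z_j<\ell\leq N}\frac1\ell\bigg)\ll\Big(\frac{2^j}{\eta}\Big)^8X_m
\]
for all $j\geq1$. Since $\sum_{j\geq1}2^{-hj}(2^j/\eta)^8\ll2^{-h}\eta^{-8}\ll\eta$, it follows that
\begin{equation}\label{step2}
\sum_{r\in\mathcal{B}_m^*}\lambda(r)\Theta(N-mr)=\sum_{r\in\mathcal{B}_m}\lambda(r)W(r)\Theta(N-mr)+O(\eta X_m).
\end{equation}

In the last sum we put $k=N-mr$. The condition $P^-(k)>y$ is contained in $\Theta$, and $(r,N)=1$ is equivalent to $(k,N)=1$. As $(r,m)=1$, we have $\lambda(r)=\lambda(N-k)/\lambda(m)$. We then detect $(r,m)=1$ by M\"obius inversion, and find that the sum equals
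\[
\frac{1}{\lambda(m)}\sum_{a\mid m}\mu(a)\sum_e\xi_e\sum_k\Theta(k)b_{m[a,e]}(k).
\]
There are at most $z^{4h+1}$ pairs $(a,e)$, each with $m[a,e]\leq z^{4h+2}$, and $|\lambda(m)|\geq1/z$ by Lemma \ref{algebraic} and \eqref{admissible}. By Proposition \ref{propTheta} the expression above is
\[
\ll z^{8h+4}N^{1-3\delta/8+o(1)}\ll N^{1-\delta/4},
\]
since $(8h+4)\eta\ll\eta L^2=\delta/L$. This is $o(X_m)$, because $X_m\gg N^{1-\eta}(\log N)^{-2}$. Combining it with \eqref{step1}, \eqref{exceptional} and \eqref{step2} completes the proof.
\end{proof}

\section{Deduction of Theorem \ref{thm1}, Theorem \ref{thm2} and Theorem \ref{thm3}}\label{secdeduction}

We insert \eqref{boundT}, Proposition \ref{propR} and Proposition \ref{propS} in \eqref{key}. There are absolute constants $c_1,c_2>0$ such that
\[
|\mathcal{P}_m^\pm|^{1/2}X_m^{1/2}\geq\big(c_1\eta^{0.51}-c_2\eta^{0.52}\big)X_m.
\]
We now fix $\eta$ so small that the right hand side is positive. Then
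\begin{equation}\label{main}
|\mathcal{P}_m^\pm|\gg X_m
\end{equation}
for all large $N$, every admissible $m$ and both signs.

If $N$ is large and even, then $m=1$ is admissible by \eqref{irregular}. The elements of $\mathcal{P}_1$ have at most $1/\eta$ prime factors, and
\[
X_1\gg\frac{N}{\varphi(N)}\,\frac{N}{(\log N)^2}.
\]
So \eqref{main} proves Theorem \ref{thm2} with $K=\lfloor1/\eta\rfloor$.

We turn to Theorem \ref{thm3}, and allow the implied constants to depend on $f$ and $s$. The primes with $p\leq N^{1/2}$ or $p\mid N$ contribute $O(N^{1/2+o(1)})$. For the others, $n=N-p$ is coprime to $N$ and avoids the class $N$ modulo every prime $\ell\leq N^{1/2}$. The upper bound therefore follows from Lemma \ref{pollack} with $F(n)=|\lambda(n)|^s\mathbf{1}_{(n,N)=1}$.

For the lower bound, note that distinct pairs $(m,r)$ with $m\leq z$ and $r\in\mathcal{P}_m$ give distinct primes $p=N-mr$. For each admissible $m$ we use whichever of $\mathcal{P}_m^+$ and $\mathcal{P}_m^-$ gives $\lambda(m)\lambda(r)$ the required sign. On this set $|\lambda(N-p)|\geq\eta|\lambda(m)|$. Since $V_m\geq V_1$, we deduce from \eqref{main} that
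\begin{equation}\label{lower}
\sum_{\substack{p<N\\ \pm\lambda(N-p)>0}}|\lambda(N-p)|^s\gg\frac{NV_1}{\log N}\sum_{m\ \mathrm{admissible}}\frac{|\lambda(m)|^s}{m}.
\end{equation}

Let $m_0=1$ if $N$ is even. If $N$ is odd, then $4\nmid q$ by \eqref{local}, and either $\lambda(2)^2=1/2$ or $\lambda(4)=\lambda(2)^2-1$, according as $q$ is even or odd. In this case we choose $m_0\in\{2,4\}$ with $\lambda(m_0)\neq0$. The conditions \eqref{admissible} hold for $m=m_0n$ whenever $n\leq z^{1/C}/4$, $(n,2N)=1$ and $\lambda(n)\neq0$. By Lemma \ref{harmonic}, the sum of $|\lambda(m)|^s/m$ over these $m$ is
\[
\gg\exp\bigg(\sum_{\substack{\ell\leq N\\ \ell\nmid N}}\frac{|\lambda(\ell)|^s}{\ell}\bigg)\geq1.
\]
By \eqref{irregular}, the irregular $m$ contribute at most
\[
\bigg(\sum_{m\ \mathrm{irregular}}\frac1m\bigg)^{1/2}\bigg(\sum_{m\leq N}\frac{d(m)^{2s}}{m}\bigg)^{1/2}=o(1)
\]
to this sum. As $V_1\gg\exp(-\sum_{\ell\leq N,\,\ell\nmid N}1/\ell)$, the lower bound in Theorem \ref{thm3} follows from \eqref{lower}.

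Finally we take $s=0$. Theorem \ref{thm3} then says that each sign occurs for
\[
\gg\frac{N}{\log N}\exp\bigg(-\sum_{\lambda(\ell)=0}\frac1\ell\bigg)
\]
primes $p<N$. Serre \cite[Th\'eor\`eme 15]{S} proved that $\lambda(\ell)=0$ for only $O(x(\log x)^{-1-c})$ primes $\ell\leq x$, with some $c>0$. The series therefore converges, and Theorem \ref{thm1} follows.

\end{document}
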